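\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\lv}{\langle v\rangle}

\begin{document}
\title[Euler limit with a condensate]{Compressible Euler limit of the Boltzmann-Bose-Einstein equation below the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the compressible Euler limit of the hard sphere Boltzmann-Bose-Einstein equation for $C^1$ plane flows of any size and at every positive temperature. The limiting local equilibrium may carry a Dirac condensate in all or part of the domain, and the condensate moves with the thermal cloud as a single fluid. Since classical solutions can blow up, we cut off large occupation numbers and large velocities. The cutoff may be removed at any rate relative to the Knudsen number. Initially we only assume that the relative entropy tends to zero and that the density converges weakly. We also prove that the same statement is false in two and three space dimensions.
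\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent{\sl AMS Subject Classification (2020):} 35Q20, 35Q31, 82C40.

\section{Introduction}

The kinetic equation for a dilute gas of bosons goes back to Nordheim \cite{No} and Uehling-Uhlenbeck \cite{UU}. We call it the Boltzmann-Bose-Einstein (BBE) equation. Below a critical temperature its equilibria contain a Dirac mass, the condensate. This paper studies which fluid the equation describes in that regime.

\subsection{Boltzmann-Bose-Einstein equation}
Let $x\in\T^d=(\R/\mathbb Z)^d$ with $d\le3$, let $v\in\R^3$, and let $\e>0$ be the Knudsen number. For hard spheres and in the Euler scaling, the equation reads
\begin{equation}\label{BBE}
\pa_tf+v\cdot\nabla_xf=\frac1\e\int_{\R^3\times\mathbb S^2}|v-v_*|\big\{f'f_*'(1+f)(1+f_*)-ff_*(1+f')(1+f_*')\big\}\dd\sigma\dd v_* .
\end{equation}
Here $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at
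\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The case $d=1$ describes plane flows. The entropy density is
\[
\eta(z)=(1+z)\log(1+z)-z\log z .
\]

\subsection{Well-posedness and regularization}
Most of the theory concerns spatially homogeneous solutions. For isotropic data, Lu \cite{Lu1,Lu2} constructed global measure solutions by truncating the collision integral, and Escobedo-Vel\'azquez \cite{EV} proved that bounded solutions can blow up in finite time. Without isotropy, Briant-Einav \cite{BE} obtained local solutions, and Li-Lu \cite{LL} obtained global ones at very high temperature. For plane flows with a truncated kernel, Arkeryd-Nouri \cite{AN} constructed solutions up to a possible blow-up time, as limits of models with bounded occupation numbers.

We do not know of a global solution theory for \eqref{BBE} with a non-isotropic condensate. We therefore regularize the equation and prove estimates that are uniform in the regularization. For $n\ge1$, $R\in[n^2,\infty]$ and $0\le z\le K(v)$, set
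\begin{gather*}
K(v)=n\lv^{-10},\qquad B=|v-v_*|\,1_{\{|v|^2+|v_*|^2\le R^2\}},\qquad \omega(y)=\frac y{1+y},\\
\gamma(z,v)=\min\Big\{1,\frac{\omega(K(v)-z)}{\omega(K(v)/2)}\Big\},\qquad \Gamma(z,v)=(1+z)\gamma(z,v).
\end{gather*}
Thus $\Gamma=1+z$ for $z\le K/2$, and $\Gamma=0$ at $z=K$. Writing $\Gamma$ for $\Gamma(f(v),v)$, we consider
\begin{equation}\label{reg}
\pa_tf+v\cdot\nabla_xf=\frac1\e\int B\,(b-a)\dd\sigma\dd v_*,\qquad a=ff_*\Gamma'\Gamma_*',\quad b=f'f_*'\Gamma\Gamma_* .
\end{equation}
Its entropy density and a lower bound for its entropy production are
\[
\eta_n(z,v)=\int_0^z\log\frac{\Gamma(y,v)}y\dd y,\qquad D(f)=\int B\,(\sqrt a-\sqrt b)^2\dd\sigma\dd v_*\dd v .
\]

\begin{defn}
A \emph{solution of order $n$} is a mild solution $f\in C([0,T];L^1_{x,v})$ of \eqref{reg}, for some $R\in[n^2,\infty]$, such that $0\le f\le K$, the local conservation laws of mass, momentum and energy hold, and
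\begin{equation}\label{Hthm}
\pa_t\int\eta_n(f,v)\dd v+\nabla_x\cdot\int v\,\eta_n(f,v)\dd v\ge\frac1\e D(f).
\end{equation}
\end{defn}

If $R<\infty$, such solutions exist globally for all data with $0\le f_0\le K$; see Proposition \ref{exist}. Taking $R=\infty$, every solution of \eqref{BBE} itself that obeys the $H$-theorem and the bound $f\le K/2$ is a solution of order $n$.

\subsection{Hydrodynamic limits}
For the classical Boltzmann equation, the compressible Euler limit was proved for smooth solutions by Nishida \cite{Ni} and Caflisch \cite{Ca}. See \cite{CKK} for recent work with shocks, and \cite{SR} for the use of Yau's relative entropy method \cite{Ya}.

For bosons, He-Jiang-Zhou \cite{HJZ} derived the incompressible Navier-Stokes-Fourier system near equilibria above the critical temperature. Below the critical temperature, the derivations that we know are formal. They start from a kinetic equation coupled to a separate equation for the condensate, and they lead to two-fluid systems; see Nikuni-Griffin \cite{NG}, Allemand \cite{Al} and Jin-Tran \cite{JT}. To our knowledge, no fluid limit of the BBE equation with a condensate has been published with proof.

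\subsection{Temperature and local equilibria}
For $\theta>0$, $\mu\le0$ and $u\in\R^3$, put
\[
E=\tfrac12|v-u|^2-\mu,\qquad F=\frac1{e^{E/\theta}-1},\qquad \mathcal P(\theta,\mu)=\theta\int\log(1+F)\dd v .
\]
One has $\int(v-u)\otimes(v-u)F\dd v=\mathcal P\,\mathrm{Id}$. Given a density $\rho>0$ and a pressure $p>0$, there is a unique triple $(\theta,\mu,\rho_c)$ with
\begin{equation}\label{state}
p=\mathcal P(\theta,\mu),\qquad \rho=\int F\dd v+\rho_c,\qquad \rho_c\ge0,\qquad \mu\rho_c=0 .
\end{equation}
The corresponding equilibrium is the measure $F\dd v+\rho_c\delta_{v=u}$. The gas is below the critical temperature, that is $\rho_c>0$, exactly when
\[
\rho p^{-3/5}>r_c:=(2\pi)^{3/5}\zeta(3/2)\zeta(5/2)^{-3/5}.
\]
In both phases, the formal limit of \eqref{BBE} is the Euler system
\begin{equation}\label{Euler}
\mathrm D_t\rho+\rho\,\nabla\cdot u=0,\qquad \rho\,\mathrm D_tu+\nabla p=0,\qquad \mathrm D_tp+\tfrac53p\,\nabla\cdot u=0,
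\end{equation}
where $\mathrm D_t=\pa_t+u\cdot\nabla_x$.

\subsection{Relative entropy and main results}
Given a solution of \eqref{Euler}, we define $\theta,\mu,\rho_c,E,F$ by \eqref{state} and set
\begin{equation}\label{hdef}
h=\int\big\{Ef-\theta\eta(f)\big\}\dd v+p\ \ge0,\qquad H(t)=\int_{\T^d}h\dd x .
\end{equation}
For a family $f^\e$ we write $h^\e$ and $H^\e$, and we put $\rho^\e=\int f^\e\dd v$.

\begin{thm}\label{main}
Let $d=1$, and let $(\rho,u,p)\in C^1([0,T]\times\T)$ solve \eqref{Euler} with $\rho,p>0$. Let $f^\e$ be solutions of order $n_\e$, where $n_\e\to\infty$ at any rate as $\e\to0$. Assume that
\begin{equation}\label{data}
H^\e(0)\to0,\qquad \rho^\e(0)\rightharpoonup\rho(0)\quad\text{weakly as measures}.
\end{equation}
Then
\begin{equation}\label{concl}
\sup_{t\le T}H^\e(t)\to0,\qquad \sup_{t\le T}\iint|v-u|^2\,|f^\e-F|\dd v\dd x\to0 ,
\end{equation}
and for every $t\in[0,T]$, weakly as measures on $\T\times\R^3$,
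\begin{equation}\label{weak}
f^\e(t)\rightharpoonup F(t)+\rho_c(t)\,\delta_{v=u(t,x)} .
\end{equation}
\end{thm}

\begin{rmk}
There is no smallness assumption and no a priori bound on the solutions. The flow may contain both phases. Data satisfying \eqref{data} exist for every such flow, by Lemma \ref{prepared}. The initial condensate density may oscillate or concentrate in $x$.
\end{rmk}

\begin{rmk}
Since $n_\e$ is arbitrary, one may first let $n\to\infty$ at fixed $\e$. By a diagonal argument, \eqref{weak} then holds for the resulting measure-valued cluster points, provided \eqref{data} holds in this iterated limit. We do not claim that these cluster points solve \eqref{BBE} in any other sense.
\end{rmk}

The plane symmetry in Theorem \ref{main} cannot be dropped.

\begin{thm}\label{fail}
Let $d\in\{2,3\}$, and fix any function $n(\e)$ that tends to $\infty$ as $\e\to0$. There exist $T>0$, a smooth solution of \eqref{Euler} on $[0,T]\times\T^d$ with $\rho_c>0$ everywhere, a sequence $\e_k\to0$, and solutions $f^k$ of order $n(\e_k)$ satisfying \eqref{data}, such that
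\[
\limsup_{k\to\infty}\iint|v-u(T)|^2\,|f^k(T)-F(T)|\dd v\dd x>0 .
\]
In particular, the relative entropy at time $T$ does not tend to zero.
\end{thm}

\begin{rmk}
The proof of Theorem \ref{fail} uses oscillating initial densities. We leave open whether the limit holds for $d\ge2$ when the initial density converges strongly.
\end{rmk}

\subsection{Novelties of the results}
We avoid the cubic energy flux by combining the total energy with the local entropy inequality, as B\v rezina-Feireisl \cite{BF} did for the Euler system. Their argument needs a strictly concave entropy. This fails in the condensed phase, because adding particles of velocity $u$ does not change $h$. The relative entropy inequality then contains the term
\[
\int\nabla\theta\cdot\int(v-u)\big(Sf-\eta(f)\big)\dd v\dd x,
\]
where $S$ is the entropy per particle of the Euler flow. This term is not bounded by $H$. It is the work done when the thermal cloud, which carries the entropy, slips past the condensate. We remove it in three steps.
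\begin{itemize}
\item We bound the entropy flux relative to the mass by the dissipation, uniformly in the density and in the cutoff (Proposition \ref{slip}). At high density the mechanism is that collisions with the condensate make the thermal cloud radially symmetric about it.
\item For $d=1$, the error in this bound is controlled by the interaction functional of Bony \cite{Bo}; see also \cite{Ce,AN}. It follows that entropy is attached to the mass in the limit (Proposition \ref{frozen}).
\item In $H$ we replace the kinetic entropy by the initial entropy, transported with the Lagrangian label of the kinetic solution. We then add the distance between the kinetic and fluid labels. This functional satisfies a closed inequality.
\end{itemize}
At bounded density we reduce the bosonic dissipation to the classical one by bounding the Bose weights from below. For the linearized operator this device is used in \cite{HJZ}.

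\subsection{Notations}
We write $\lv=(1+|v|^2)^{1/2}$, and $X\lesssim Y$ for $X\le CY$. Constants never depend on $\e$, $n$ or $R$, except in the proof of Proposition \ref{exist}. For a function $0\le f(v)\le K(v)$ we use the following moments.

\noindent$\bullet$ $\rho_f=\int f$, \ $j_f=\int v_1f$, \ $e_f=\int\lv^2f$, \ $P_f=\int(v_1-j_f/\rho_f)^2f$.

\noindent$\bullet$ $s_f=\int\eta_n(f,v)$, \ $q_f=\int v_1\eta_n(f,v)$, \ $J_f=q_f-s_fj_f/\rho_f$.

\noindent If $\rho_f=0$ we set $P_f=J_f=0$. With $w=v_*-v$, we have
\begin{equation}\label{pairs}
2\rho_fP_f=\iint ff_*w_1^2\dd v\dd v_*,\qquad \rho_fJ_f=\iint f(v)\,\eta_n(f_*,v_*)\,w_1\dd v\dd v_* .
\end{equation}
The moments of $f^\e$ are denoted by $\rho^\e,j^\e$, and so on. For $y\in\R^3$ we put $y'=(y+|y|\sigma)/2$, so that $v'-v=w'$. For fixed $\sigma$, the map $y\mapsto y'$ is injective on $\{y'\ne0\}$, and
\begin{equation}\label{jac}
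\det\frac{\pa y'}{\pa y}=\frac{|y'|^2}{4|y|^2}.
\end{equation}

\subsection{Organization of this paper}
Section \ref{sec2} collects the basic facts on \eqref{reg} and on local equilibria. Section \ref{sec3} contains the estimates of the collision operator, and Section \ref{sec4} the a priori estimates for plane flows. Theorems \ref{main} and \ref{fail} are proved in Sections \ref{sec5} and \ref{sec6}. The Euler flows needed for Theorem \ref{fail} are constructed in the appendix.

\section{Regularized equation and local equilibria}\label{sec2}

\begin{lem}\label{ent}
There are numbers $\zeta_n\to0$ such that, for $0\le z\le K(v)$,
\[
0\le\eta_n(z,v)\le\eta(z)\lesssim\sqrt z,\qquad \eta(z)-\eta_n(z,v)\le\zeta_n\lv^2z .
\]
Moreover $\int\eta(f)\dd v\lesssim1+e_f$.
\end{lem}
\begin{proof}
The difference $\eta-\eta_n$ vanishes for $z\le K/2$. For $z>K/2$ it lies between $0$ and
\[
\int_0^{K/2}\Big\{\log\Big(1+\frac1y\Big)-\log\Big(1+\frac2K\Big)\Big\}\dd y=\log\Big(1+\frac K2\Big)\le\log(1+z)\le\eta(z).
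\]
So we may take $\zeta_n=\sup_v\,2\lv^{-2}K^{-1}\log(1+K/2)$, which tends to zero. The last claim follows from $\eta(z)\le\lv^2z-\log(1-e^{-\lv^2})$.
\end{proof}

\begin{prop}\label{exist}
If $R<\infty$, every measurable $f_0$ with $0\le f_0\le K$ is the initial value of a global solution of order $n$.
\end{prop}
\begin{proof}
We argue as for fermions \cite{Do}. The collision term involves only velocities in the ball $|v|\le R$. On this ball $\Gamma$ is Lipschitz in $z$, and $\Gamma\le C(K-z)$.

Replace $f$ on the right side of \eqref{reg} by its truncation to $[0,K]$. The right side is then bounded and globally Lipschitz on $L^\infty$. Picard iteration gives a global mild solution, which depends continuously on $f_0$ in $L^\infty$. Along characteristics,
\[
f\ge e^{-Ct}f_0,\qquad K-f\ge e^{-Ct}(K-f_0),
\]
so the truncation is inactive. The usual symmetrization gives the conservation laws.

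Suppose that $\kappa K\le f_0\le(1-\kappa)K$ for some $\kappa>0$. Then $\log(\Gamma/f)$ is bounded on the ball for bounded times, and the entropy production equals
\[
\frac1{4\e}\int B(b-a)\log\frac ba\ \ge\ \frac1\e D(f).
\]
For general data, apply this to $(1-2\kappa)f_0+\kappa K$ and let $\kappa\to0$.
\end{proof}

All densities and fluxes of a solution of order $n$ are bounded, and they are continuous in time with values in $L^1_x$. Hence the conservation laws and \eqref{Hthm} may be tested on $[0,t]\times\T^d$ with Lipschitz functions.

We next describe the equilibria. Put $s=\int\eta(F)\dd v$ and $S=s/\rho$.

\begin{lem}\label{thermo}
The quantities $\mu/\theta$, $\theta p^{-2/5}$ and $S$ are locally Lipschitz functions of $r=\rho p^{-3/5}\in(0,\infty)$. For a $C^1$ solution of \eqref{Euler} with $\rho,p>0$, we have almost everywhere
\begin{equation}\label{th}
\mathrm D_tS=0,\qquad \mathrm D_t(\theta,\mu)=-\tfrac23(\theta,\mu)\,\nabla\cdot u,\qquad \rho^{-1}\nabla p=S\nabla\theta+\nabla\mu .
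\end{equation}
\end{lem}
\begin{proof}
Let $\alpha=-\mu/\theta$ and $g_m=\sum_{k\ge1}k^{-m}e^{-k\alpha}$. Then
\[
\mathcal P=(2\pi)^{3/2}\theta^{5/2}g_{5/2},\qquad \int F\dd v=\pa_\mu\mathcal P=(2\pi\theta)^{3/2}g_{3/2},\qquad s=\pa_\theta\mathcal P .
\]
If $\rho_c=0$, then $r=(2\pi)^{3/5}g_{3/2}\,g_{5/2}^{-3/5}$. Since $g_{3/2}^2\le g_{1/2}g_{5/2}$,
\[
\frac{\mathrm dr}{\mathrm d\alpha}\le-\tfrac25(2\pi)^{3/5}g_{3/2}^2\,g_{5/2}^{-8/5}.
\]
So $r$ decreases from $r_c$ to $0$, and its inverse is locally Lipschitz on $(0,r_c]$. For $r>r_c$ we have $\alpha=0$.

This proves the unique solvability of \eqref{state}. It also proves the first claim, because $g_{5/2}\in C^1([0,\infty))$ and $S=5p/(2\theta\rho)+\alpha$.

The first two identities in \eqref{th} follow from $\mathrm D_tr=0$. For the third, differentiate $p=\mathcal P(\theta,\mu)$ and use that $\nabla\mu=0$ on $\{\rho_c>0\}$.
\end{proof}

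\begin{lem}\label{coer}
Let $(\theta,\mu,u)$ range over a compact subset of $(0,\infty)\times(-\infty,0]\times\R^3$, and let $h$ be given by \eqref{hdef} with $p=\mathcal P(\theta,\mu)$. Then $h\ge0$, and
\begin{gather}
\Big|\int(v-u)f\dd v\Big|^2\le2\rho_fh,\label{c1}\\
\int E\,|f-F|\dd v+\Big|\int\eta(f)\dd v-s\Big|\lesssim h+\sqrt h,\label{c2}\\
\int_{|v-u|\ge L}|v-u|^2f\dd v\lesssim h+e^{-L}\qquad(L\ge0).\label{c3}
\end{gather}
\end{lem}
\begin{proof}
Let $\ell(E)=-\theta\log(1-e^{-E/\theta})$. This is the maximum of $\theta\eta(z)-Ez$ over $z\ge0$, and it is attained at $z=F$. Hence $h$ is the integral of
\[
h_v=Ef-\theta\eta(f)+\ell(E)=E(f-F)-\theta\big(\eta(f)-\eta(F)\big)\ge0 .
\]
Replacing $u$ by the mean velocity of $f$ lowers $h$ by $|\int(v-u)f|^2/(2\rho_f)$. The result is still nonnegative, which gives \eqref{c1}.

The function $\ell''$ is decreasing, $\ell'=-F$, and $E^2\ell''(E/2)\lesssim e^{-E/4\theta}$. So for $|\beta|\le1/2$,
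\[
h_v\ge\beta Ef+\ell(E)-\ell((1-\beta)E)\ge\beta E(f-F)-C\beta^2e^{-E/4\theta}.
\]
Take $|\beta|=\min\{1/2,\sqrt h\}$, with $\beta$ of the same sign as $f-F$. This bounds the first term in \eqref{c2}. The second term is then bounded by the formula for $h_v$. Taking $\beta=1/2$ gives \eqref{c3}.
\end{proof}

\begin{lem}\label{prepared}
For $C^1$ data $(\rho,u,p)$ on $\T^d$ with $\rho,p>0$ and for large $n$, there are functions $0\le f_0^n\le K/2$ such that $H(0)\to0$ and $\int f^n_0\dd v\to\rho$ in $L^1$ as $n\to\infty$.
\end{lem}
\begin{proof}
Let $\chi$ be a bounded probability density with compact support, and put
\[
f_0^n=\min\{F,K/4\}+\rho_c\,n^{3/4}\chi\big(n^{1/4}(v-u)\big).
\]
Since $\eta$ is increasing and $\mu\rho_c=0$,
\[
h\le Cn^{-1/2}+\theta\int\big\{\eta(F)-\eta(\min\{F,K/4\})\big\}\dd v .
\]
Both claims follow by dominated convergence.
\end{proof}

\section{Collision operator analysis}\label{sec3}

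In this section $f$ is a Borel function of $v$ alone, with $0\le f\le K$.

\subsection{Large relative velocities}

\begin{lem}\label{far}
For $0<\delta<1$ and $L\ge2$,
\[
\iint_{|w|>L}f\,\eta(f_*)\,|w_1|\dd v\dd v_*\le\delta\rho_fP_f+\frac C\delta\Big(D(f)+\frac{\rho_f(1+P_f)}L\Big)+Cn^{-1/2}.
\]
\end{lem}
\begin{proof}
We have $f\le K$ and $\eta(f_*)\lesssim K(v_*)^{1/2}$. So the pairs with $|v|^2+|v_*|^2>R^2$ contribute at most $Cn^{3/2}/R\le Cn^{-1/2}$.

Let $\mathcal O$ be the set of the remaining pairs with $|w|>L$. There we use
\[
\eta(f_*)|w_1|\le\frac\delta2f_*w_1^2+\frac{\eta(f_*)^2}{2\delta f_*},\qquad \frac{\eta(z)^2}z\lesssim\min\{z,1\}\log^2\Big(2+\frac1z\Big).
\]
Distinguishing the cases $z\ge|w|^{-8}$ and $z<|w|^{-8}$, we get
\[
\eta(z)^2/z\lesssim\min\{z,1\}|w|^{1/2}+|w|^{-4}.
\]
By \eqref{pairs}, it remains to prove
\begin{equation}\label{I}
\iint_{\mathcal O}f\min\{f_*,1\}|w|^{1/2}\dd v\dd v_*\lesssim D(f)+\rho_fP_f/L .
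\end{equation}

We claim that in every collision
\begin{equation}\label{point}
f\min\{f_*,1\}\lesssim(\sqrt a-\sqrt b)^2+(f+f_*)(f'+f_*').
\end{equation}
Put $m=\min\{f,f_*,1\}$. If $\max\{f',f_*'\}\ge2^{-6}m$, the last term is enough.

Suppose instead that $f',f'_*<2^{-6}m$. By conservation of energy,
\[
K(v'),\ K(v'_*)\ge2^{-5}\min\{K(v),K(v_*)\}\ge2^{-5}m .
\]
Hence $\Gamma',\Gamma'_*\ge1$, so that $a\ge ff_*$. Also
\[
b\le2^{-12}m^2(1+f)(1+f_*)\le2^{-10}ff_* .
\]
Thus $(\sqrt a-\sqrt b)^2\ge ff_*/2$, and \eqref{point} follows.

We multiply \eqref{point} by $|w|^{1/2}$ and integrate over $\mathcal O$ and over
\[
\big\{\sigma:\ \big||\sigma_1|-|w_1|/|w|\big|\ge1/4\big\}.
\]
This set covers at least half of the sphere. The first term on the right of \eqref{point} contributes at most $D(f)$.

The second term consists of four products. They give equal integrals, by the symmetries $\sigma\to-\sigma$ and $v\leftrightarrow v_*$. On the domain of integration $|v_1'-v_1|\ge|w|/8$. By \eqref{jac}, the map $v_*\mapsto v'$ has Jacobian at least $1/256$ there. So the product $ff'$ contributes at most
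\[
C\iint_{|v_1'-v_1|\ge L/8}ff'\,|v_1'-v_1|^{1/2}\dd v'\dd v\lesssim L^{-3/2}\rho_fP_f .
\]
This proves \eqref{I}.
\end{proof}

\subsection{States with small dissipation}

The following lemma applies to collisions with a condensate located at $y=0$.

\begin{lem}\label{radial}
Let $\psi_k:\R^3\to[0,1]$ be measurable. Suppose that $(\psi_k(y)-\psi_k(y'))_+\to0$ locally in measure in $(y,\sigma)$. Then a subsequence converges in $L^1_{\rm loc}$ to a radial function.
\end{lem}
\begin{proof}
Fix $\Lambda>0$. Let $y_0$ be uniformly distributed in the ball $|y|<\Lambda$, and define $y_{i+1}=y_i'$ with independent uniform directions $\sigma_i$. All the $y_i$ stay in the ball, and their laws are absolutely continuous by \eqref{jac}. The triangle inequality therefore gives, for each $m$,
\[
\mathbb E\,\big(\psi_k(y_0)-\psi_k(y_m)\big)_+\to0 .
\]

One step can turn a vector by any angle $\vartheta<\pi/2$ in any direction, and it multiplies the length by $\cos\vartheta$. Let $0<|z|<|y|$, and let $\vartheta$ be the angle between $y$ and $z$. Since $\cos^m(\vartheta/m)\to1$, finitely many steps lead from $y$ to a multiple of $z$ that is longer than $z$. Two further steps with opposite angles lead to $z$.

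Hence the images of the maps $(y_0,\sigma_0,\dots,\sigma_{m-1})\mapsto(y_0,y_m)$ cover
\[
\Omega=\{(y,z):0<|z|<|y|<\Lambda\}.
\]
These maps are smooth where no $y_i$ vanishes. By Sard's theorem, almost every point of $\Omega$ is the image of a point at which one of them is a submersion. So Lebesgue measure on $\Omega$ is absolutely continuous with respect to $\sum_m2^{-m}\mathrm{Law}(y_0,y_m)$. We conclude that
\begin{equation}\label{mono}
\iint_\Omega\big(\psi_k(y)-\psi_k(z)\big)_+\dd y\dd z\to0 .
\end{equation}

Divide the ball into shells $A_1,\dots,A_N$ of width $\Lambda/N$, numbered outwards. Along a subsequence, the mean of $\psi_k$ on $A_i$ tends to some $m_i$. Put $m_0=1$ and $m_{N+1}=0$. By \eqref{mono} the numbers $m_i$ are nonincreasing, and $m_{i+1}\le\psi_k\le m_{i-1}$ on $A_i$ up to errors that vanish in $L^1$. Therefore
\[
\limsup_k\sum_i\int_{A_i}|\psi_k-m_i|\dd y\le\sum_i|A_i|\,(m_{i-1}-m_{i+1})\lesssim\Lambda^3/N .
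\]
A diagonal argument in $N$ and $\Lambda$ finishes the proof.
\end{proof}

We also use two classical facts. For $0\le g\le e^{-|v|^2}$, let
\[
Q^+(g)=\frac1{4\pi}\int g'g_*'\dd\sigma\dd v_* .
\]
First, these functions form a bounded set in $H^1(\R^3)$, by the smoothing property of the gain term \cite{Li,BD}. They are also bounded by $Ce^{-|v|^2}$, so they form a precompact set in $L^1$. Second, if such a $g$ satisfies $gg_*=g'g_*'$ almost everywhere, then it is zero or an isotropic Gaussian \cite{Vi}.

\begin{prop}\label{compact}
Let $0\le f_k\le K$ with cutoff parameters $n_k\to\infty$, and write $\rho_k=\rho_{f_k}$. Suppose that for some $A$,
\[
\rho_k\ge1/A,\qquad e_{f_k}\le A\rho_k,\qquad P_{f_k}\le A,\qquad D(f_k)/\rho_k\to0 .
\]
Then along a subsequence, $f_k\to f<\infty$ almost everywhere, $\eta_{n_k}(f_k,\cdot)\to\eta(f)$ in $L^1_{\rm loc}$, and $f_k/\rho_k$ converges weakly to a probability measure $\nu$. Moreover one of the following holds.
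\begin{itemize}
\item[(a)] $\rho_k\to\infty$, and $f$ is radial about every point of $\operatorname{supp}\nu$.
\item[(b)] $\rho_k$ is bounded, and either $f=0$, or $f$ and $\nu$ are radial about a common point.
\end{itemize}
\end{prop}
\begin{proof}
The measures $f_k/\rho_k$ are tight. So we may assume that they converge to $\nu$ and that $\rho_k$ has a limit in $(0,\infty]$. By H\"older's inequality, on every ball $\mathcal B$ of radius $\Lambda$,
\begin{equation}\label{quarter}
\int_{\mathcal B}f_k^{1/4}\dd v\le P_{f_k}^{1/4}\Big(\int_{\mathcal B}|v_1-j_{f_k}/\rho_k|^{-2/3}\dd v\Big)^{3/4}\le C_{\Lambda,A}.
\end{equation}
In particular, the factor $\gamma_k=\gamma(f_k(v),v)$ tends to $1$ locally in measure.

Put $\varphi_k=f_k/(1+f_k)$. Omitting the index $k$, we have
\begin{equation}\label{factor}
(\sqrt a-\sqrt b)^2=(1+f)(1+f_*)(1+f')(1+f_*')\Big(\sqrt{\varphi\varphi_*\gamma'\gamma_*'}-\sqrt{\varphi'\varphi'_*\gamma\gamma_*}\Big)^2 .
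\end{equation}

{\it Step 1: points of condensation.} Suppose that $M_k\to\infty$ and that $(f_k-M_k)_+/\rho_k$ converges weakly to a measure $\nu^s$. Let $v_0\in\operatorname{supp}\nu^s$. We claim that a subsequence of $\varphi_k$ converges in $L^1_{\rm loc}$ to a function that is radial about $v_0$.

Define
\[
\mathcal E_k(v)=\int B\Big(\sqrt{\varphi\varphi_*\gamma'\gamma_*'}-\sqrt{\varphi'}\Big)_+^2\dd\sigma\dd v_* .
\]
By \eqref{factor}, $\rho_k^{-1}\int f_k\mathcal E_k\dd v\le D(f_k)/\rho_k\to0$. Hence there are points $v_k\to v_0$ with $f_k(v_k)>M_k$ and $\mathcal E_k(v_k)\to0$.

Now take $v=v_k$ and $v_*=v_k+y$. Then $\varphi_k(v_k)\to1$, and by \eqref{jac} the product $\gamma_k'\gamma_{k*}'$ tends to $1$ locally in measure in $(y,\sigma)$. So Lemma \ref{radial} applies to $\psi_k=\varphi_k(v_k+\cdot)$. This proves the claim.

{\it Step 2: $\rho_k\to\infty$.} Take $M_k=\sqrt{\rho_k}$. Then $\nu^s=\nu$, and Step 1 shows that along a subsequence $\varphi_k\to\varphi$ almost everywhere. Applying Step 1 again at each point of $\operatorname{supp}\nu$, we obtain (a) with $f=\varphi/(1-\varphi)$.

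{\it Step 3: $\rho_k$ is bounded.} In this case $D(f_k)\to0$. The Bose weights in \eqref{factor} are at least $1$, so $\varphi\varphi_*-\varphi'\varphi'_*\to0$ locally in measure.

Put $g_k=e^{-|v|^2}\varphi_k$. By dominated convergence, $g_kg_{k*}-g_k'g_{k*}'\to0$ in $L^1$. Integrating in $v_*$ and $\sigma$ gives
\[
g_k\int g_k\dd v-Q^+(g_k)\to0\quad\text{in }L^1 .
\]
If $\int g_k\to0$ along a subsequence, we obtain (b) with $f=0$.

Otherwise, the two classical facts show that a subsequence of $g_k$ converges almost everywhere to a Gaussian. The limit $\varphi$ of $\varphi_k$ is integrable, because $\varphi_k\le f_k$. So $\varphi$ is also a Gaussian, and it has a unique centre $v_0$.

By Fatou's lemma, $f=\varphi/(1-\varphi)$ is integrable. Choose $M_k\to\infty$ so slowly that $\min\{f_k,M_k\}\to f$ in $L^1_{\rm loc}$. Then $\nu=f/\lim\rho_k+\nu^s$. By Step 1, $\nu^s$ is supported at $v_0$. This proves (b).

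In both cases \eqref{quarter} shows that $f<\infty$ almost everywhere and that $\eta(f_k)$ is bounded in $L^2_{\rm loc}$. This gives the convergence of $\eta_{n_k}(f_k,\cdot)$.
\end{proof}

\subsection{Entropy flux and stress}

\begin{prop}\label{slip}
For every $\delta>0$ there is $C_\delta$ such that, for all $n\ge C_\delta$,
\[
|\rho_fq_f-j_fs_f|=\rho_f|J_f|\le\delta\,(1+e_f+\rho_fP_f)+C_\delta D(f).
\]
\end{prop}
\begin{proof}
By \eqref{pairs} and the Cauchy-Schwarz inequality,
\[
\iint_{|w|\le L}f\eta(f_*)|w_1|\lesssim\iint_{|w|\le L}f\sqrt{f_*}\,|w_1|\lesssim L^{3/2}\rho_fP_f^{1/2}.
\]
We combine this with Lemma \ref{far}, taking $L$ large in terms of $\delta$. This gives
\begin{equation}\label{crude}
\rho_f|J_f|\le\tfrac\delta2\rho_fP_f+C'_\delta\big(\rho_f+D(f)\big)+Cn^{-1/2}.
\end{equation}

Suppose that the proposition fails for some $\delta$. Then there are $n_k\ge k$ and functions $f_k$ with
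\[
\rho_k|J_{f_k}|>\delta(1+e_{f_k}+\rho_kP_{f_k})+kD(f_k).
\]
In particular $|J_{f_k}|>\delta$. For large $k$, \eqref{crude} yields
\[
\tfrac\delta2(1+e_{f_k}+\rho_kP_{f_k})+\tfrac k2D(f_k)\le C_\delta'\rho_k .
\]
So Proposition \ref{compact} applies, with some constant $A$.

Let $0\le\chi\le1$ be continuous, radial, compactly supported, and equal to $1$ on $\{|w|\le L\}$. The functions
\[
v\mapsto\int\chi(w)\,w_1\,\eta_{n_k}\big(f_k(v+w),v+w\big)\dd w
\]
are uniformly bounded by \eqref{quarter}, and they converge locally uniformly. Hence
\[
\frac1{\rho_k}\iint\chi(w)f_k\,\eta_{n_k}(f_{k*},v_*)\,w_1\dd v\dd v_*\to\iint\chi(w)\,w_1\,\eta(f(v+w))\dd w\,\nu(\mathrm dv).
\]
This limit is zero. In case (a), the inner integral vanishes on $\operatorname{supp}\nu$. In case (b), either $f=0$, or the reflection about the common centre changes the sign of the integral.

Lemma \ref{far} now gives, for all $0<\tau<1$ and $L\ge2$,
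\[
\limsup_k|J_{f_k}|\le\tau A+\frac{C(1+A)}{\tau L}.
\]
Letting $L\to\infty$ and then $\tau\to0$ contradicts $|J_{f_k}|>\delta$.
\end{proof}

For $c\in\R^3$, let $\mathcal T(c)=c_1c-\frac13|c|^2\mathbf e_1$, where $\mathbf e_1=(1,0,0)$. We define the stress
\[
\Pi=\int\mathcal T(v-u)f\dd v .
\]

\begin{prop}\label{stress}
Let $(\theta,\mu,u)$ range over a compact set as in Lemma \ref{coer}. There is $C_0$ with the following property. For every $\delta>0$ there is $C_\delta$ such that, for all $n\ge C_\delta$,
\[
|\Pi|\le C_0h+\delta(1+\rho_f)+C_\delta D(f).
\]
\end{prop}
\begin{proof}
By \eqref{c2}, there are $h_0,c_0>0$ such that $h\le h_0$ implies
\begin{equation}\label{nonzero}
\int_{1<|v-u|<2}\min\{f,F\}\dd v\ge c_0 .
\end{equation}
By \eqref{c3}, $|\Pi|\lesssim1+h$. So for large $C_0$, the inequality $|\Pi|>C_0h$ implies $h\le h_0$.

Suppose that the claim fails for such a $C_0$ and some $\delta$. Then there is a sequence with $n_k\ge k$ and
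\begin{equation}\label{viol}
|\Pi_k|>C_0h_k+\delta(1+\rho_k)+kD(f_k).
\end{equation}
Along it $h_k\le h_0$, the moments $\rho_k\ge c_0$ and $e_{f_k}$ are bounded, and $D(f_k)\to0$. We may assume that $(h_k,\rho_k,u_k)\to(\bar h,\bar\rho,\bar u)$.

Case (b) of Proposition \ref{compact} applies, and $f\neq0$ by \eqref{nonzero}. Thus $\nu$ is radial about its mean $v_0$. By \eqref{c1}, $\bar\rho|v_0-\bar u|^2\le2\bar h$. With $\chi$ as in the previous proof, radial symmetry gives
\[
\int\chi(v-v_0)\,\mathcal T(v-u_k)f_k\dd v\to\bar\rho\,\mathcal T(v_0-\bar u)\int\chi(v-v_0)\,\nu(\mathrm dv)=O(\bar h).
\]
We bound the rest of $\Pi_k$ by \eqref{c3} and let $L\to\infty$. This yields $\limsup|\Pi_k|\le C_1\bar h$, where $C_1$ does not depend on $C_0$ or $\delta$. For $C_0\ge C_1$ this contradicts \eqref{viol}.
\end{proof}

\section{A priori estimates for plane flows}\label{sec4}

In this section and the next, we work under the assumptions of Theorem \ref{main}. The symbol $o(1)$ denotes a quantity that tends to zero with $\e$, uniformly in $t\in[0,T]$.

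Let $m^\e$ and $m$ be the total masses of $f^\e$ and of the Euler flow, so that $m^\e\to m$. By conservation of mass, there is a Lipschitz function $M^\e$ on $[0,T]\times\R$ with
\[
\pa_xM^\e=\rho^\e/m^\e,\qquad \pa_tM^\e=-j^\e/m^\e,\qquad M^\e(0,0)=0 .
\]
We define $M$ in the same way from $\rho$ and $\rho u_1$. These are the Lagrangian labels. They are nondecreasing in $x$, and they increase by $1$ over a period.

By \eqref{data}, $M^\e(0,\cdot)\to M(0,\cdot)$ pointwise, and hence uniformly. By Lemma \ref{thermo}, there is a nonnegative $1$-periodic Lipschitz function $\Sigma$ such that
\[
S(t,x)=\Sigma(M(t,x)).
\]
By \eqref{c2} and Lemma \ref{ent}, both $\int\eta(f^\e(0))\dd v$ and $s^\e(0)$ converge to $s(0)=\rho(0)S(0)$ in $L^1(\T)$.

\begin{prop}\label{bony}
We have
\[
\sup_{t\le T}\int e^\e\dd x+\frac1\e\int_0^T\!\!\int D(f^\e)\dd x\dd t+\int_0^T\!\!\int\rho^\e P^\e\dd x\dd t\le C ,
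\]
and
\begin{equation}\label{noslip}
\int_0^T\!\!\int|\rho^\e q^\e-j^\e s^\e|\dd x\dd t\to0 .
\end{equation}
\end{prop}
\begin{proof}
The first term is bounded at $t=0$ by \eqref{data} and \eqref{c3}, and it is conserved. The bound on the second term follows from \eqref{Hthm} and Lemma \ref{ent}.

For the third term, let $G$ be $M^\e-x$ minus its mean over a period. Then $|G|\le1$. Put $\pi^\e=\int v_1^2f^\e\dd v$, so that $\rho^\e\pi^\e-(j^\e)^2=\rho^\e P^\e$. Testing $\pa_tj^\e+\pa_x\pi^\e=0$ with $G$ gives
\[
\Big[\int j^\e G\dd x\Big]_0^T=\frac1{m^\e}\int_0^T\!\!\int\rho^\e P^\e\dd x\dd t+\frac1{m^\e}\int_0^T\Big(\int j^\e\dd x\Big)^2\dd t-\int_0^T\!\!\int\pi^\e\dd x\dd t .
\]
This bounds the third term.

By Proposition \ref{slip}, the integral in \eqref{noslip} is at most $C\delta+CC_\delta\e$ for small $\e$. Since $\delta$ is arbitrary, \eqref{noslip} follows.
\end{proof}

\begin{prop}\label{frozen}
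Put $z^\e=\rho^\e\,\Sigma(M^\e)$. For every continuous $\Theta\ge0$ on $[0,T]\times\T$,
\[
\int\Theta\,(s^\e-z^\e)\dd x\ge-o(1).
\]
\end{prop}
\begin{proof}
Let $\chi\ge0$ be $1$-periodic and $C^1$. Testing \eqref{Hthm} with $\chi(M^\e)$, we get
\[
\Big[\int s^\e\chi(M^\e)\dd x\Big]_0^t\ge\frac1{m^\e}\int_0^t\!\!\int\chi'(M^\e)\,(\rho^\e q^\e-j^\e s^\e)\dd x\dd\tau .
\]
By \eqref{noslip} and the convergence of the initial data,
\begin{equation}\label{label}
\int s^\e\chi(M^\e)\dd x\ge m\int_0^1\chi\Sigma-o(1).
\end{equation}

Fix a $C^1$ partition of unity $\chi_1,\dots,\chi_N$ on $\R/\mathbb Z$, with each $\chi_i$ supported in an arc of length $2/N$. Let $I$ be an interval of length less than $1$, and let $I^\e$ be the interior of the arc $M^\e(t,I)$. Let $\chi$ be the sum of those $\chi_i$ whose supports lie in $I^\e$.

Then $\chi(M^\e(t,\cdot))\le1_I$. Also $\chi=1$ on $I^\e$, except within distance $2/N$ of its endpoints. We apply \eqref{label} to each $\chi_i$ and use $s^\e\ge0$. This gives
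\[
\int_Is^\e\dd x\ge m\int_{I^\e}\Sigma-\frac CN-o(1)=\int_Iz^\e\dd x-\frac CN-o(1).
\]
Since $N$ is arbitrary, $\int_I(s^\e-z^\e)\dd x\ge-o(1)$.

Finally, $s^\e$ and $z^\e$ are bounded in $L^\infty_tL^1_x$. We approximate $\Theta(t,\cdot)$, uniformly in $t$, by nonnegative step functions on a fixed fine partition of $\T$. The claim follows.
\end{proof}

\section{Hydrodynamic limit}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
We introduce
\[
\tilde h=\int Ef^\e\dd v-\theta z^\e+p,\qquad \mathcal H=\int\tilde h\dd x,\qquad \mathcal G=\int\rho^\e(M^\e-M)^2\dd x .
\]
Since $\eta\ge\eta_n$, we have $\tilde h\ge h^\e+\theta(s^\e-z^\e)$. By Proposition \ref{frozen}, for every continuous $\Theta\ge0$,
\begin{equation}\label{pos}
\int\Theta\,\tilde h\dd x\ge-o(1),\qquad H^\e\le\mathcal H+o(1).
\end{equation}
The convergence of the initial data in Section \ref{sec4} gives $\mathcal H(0)\to0$ and $\mathcal G(0)\to0$.

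{\it Step 1: evolution of $\mathcal H$.} Put $\mathfrak j=j^\e-\rho^\e u_1$. By \eqref{c1}, $\mathfrak j^2\le2\rho^\e h^\e$.

The function $z^\e/m^\e$ is the $x$-derivative of a primitive of $\Sigma$ evaluated at $M^\e$. Therefore
\[
\pa_tz^\e+\pa_x\big(\Sigma(M^\e)j^\e\big)=0 .
\]
This identity, the conservation laws and \eqref{Euler} give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\iint\tfrac12|v-u|^2f^\e&=\int\Big\{\mathfrak j\,\frac{\pa_xp}\rho-\pa_xu\cdot\Pi-\tfrac13\pa_xu_1\int|v-u|^2f^\e\dd v\Big\}\dd x,\\
\frac{\mathrm d}{\mathrm dt}\int\mu\rho^\e&=\int\big\{\rho^\e\,\mathrm D_t\mu+\mathfrak j\,\pa_x\mu\big\}\dd x,\\
\frac{\mathrm d}{\mathrm dt}\int\theta z^\e&=\int\big\{z^\e\,\mathrm D_t\theta+\Sigma(M^\e)\,\mathfrak j\,\pa_x\theta\big\}\dd x,\\
\frac{\mathrm d}{\mathrm dt}\int p&=-\tfrac23\int p\,\pa_xu_1\dd x .
\end{align*}
Only the conservation of total energy is used in the first line, so no cubic moment appears. Combining the four lines with \eqref{th}, we find
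\begin{equation}\label{key}
\frac{\mathrm d\mathcal H}{\mathrm dt}=-\frac23\int\pa_xu_1\,\tilde h\dd x-\int\pa_xu\cdot\Pi\dd x+\int\mathfrak j\,\big(\Sigma(M)-\Sigma(M^\e)\big)\pa_x\theta\dd x .
\end{equation}

We estimate the three terms on the right. For the first, apply \eqref{pos} with $\Theta=C+\frac23\pa_xu_1\ge0$. This shows that it is at most $C\mathcal H+o(1)$.

For the second, Propositions \ref{stress} and \ref{bony} give
\[
\int_0^t\!\!\int|\Pi|\dd x\dd\tau\le C_0\int_0^tH^\e\dd\tau+o(1).
\]
For the third, $\Sigma$ and $\theta$ are Lipschitz, so it is at most
\[
C\int|\mathfrak j|\,|M^\e-M|\dd x\lesssim H^\e+\mathcal G .
\]

{\it Step 2: evolution of $\mathcal G$.} We have
\[
\rho^\e\pa_tM^\e+j^\e\pa_xM^\e=0,\qquad \rho^\e\pa_tM+j^\e\pa_xM=\rho\,\mathfrak j/m .
\]
Testing the conservation of mass with the periodic function $(M^\e-M)^2$ yields
\[
\frac{\mathrm d\mathcal G}{\mathrm dt}=-\frac2m\int\rho\,\mathfrak j\,(M^\e-M)\dd x\lesssim H^\e+\mathcal G .
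\]

{\it Step 3: conclusion.} Steps 1 and 2, together with \eqref{pos}, give
\[
(\mathcal H+\mathcal G)(t)\le o(1)+C\int_0^t(\mathcal H+\mathcal G)\dd\tau .
\]
By Gr\"onwall's inequality and \eqref{pos}, $H^\e+\mathcal G=o(1)$. In view of \eqref{c2}, this proves \eqref{concl}.

By periodicity, $\int(M^\e-M)^2\pa_x(M^\e-M)\dd x=0$. Hence
\[
\frac1m\int\rho\,(M^\e-M)^2\dd x=\frac{\mathcal G}{m^\e}=o(1).
\]
So $M^\e(t)\to M(t)$ in $L^2$, and consequently $\rho^\e(t)\rightharpoonup\rho(t)$.

Let $\psi(x,v)$ be bounded and Lipschitz, and put $\tilde\psi=\psi(x,v)-\psi(x,u)$. For every $\delta>0$ we have $|\tilde\psi|\lesssim\delta+|v-u|^2/\delta$. Thus \eqref{concl} gives $\iint\tilde\psi\,(f^\e-F)\to0$, and
\[
\iint\psi f^\e=\int\psi(x,u)\rho^\e+\iint\tilde\psi f^\e\ \longrightarrow\ \iint\psi F+\int\psi(x,u)\rho_c .
\]
This is \eqref{weak}.
\end{proof}

\section{Failure of the limit in several dimensions}\label{sec6}

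The counterexample uses thin layers of different density, parallel to the pressure gradient. In the condensed phase the relative entropy does not see these layers, but they accelerate at different rates. The next lemma is proved in the appendix.

\begin{lem}\label{layers}
There are $a,T>0$ and smooth functions $(\rho^0,u^0,p^0)(t,x_1,Y)$ on $[0,T]\times\T^2$, with $\rho^0,p^0>0$, that have the following properties.
\begin{itemize}
\item[(i)] At $t=0$, $\rho^0=1+a\cos2\pi Y$, $u^0=0$ and $p^0=(1+a\cos2\pi x_1)^{5/3}$.
\item[(ii)] For $0<t\le T$, the function $u^0(t,\cdot,\cdot)$ is not independent of $Y$.
\item[(iii)] For all large integers $k$, \eqref{Euler} has a smooth solution $V_k=(\rho_k,u_k,p_k)$ on $[0,T]\times\T^2$, and uniformly
\[
V_k(t,x)-(\rho^0,u^0\mathbf e_1,p^0)(t,x_1,kx_2)\to0 .
\]
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{fail}]
It is enough to treat $d=2$. Let $V=(\rho,u,p)$ be the plane solution of \eqref{Euler} with initial value $(1,0,p^0(0))$. After decreasing $T$, it is smooth on $[0,T]$.

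System \eqref{Euler} is invariant under $(\rho,p)\to\Lambda(\rho,p)$, and this multiplies $\rho p^{-3/5}$ by $\Lambda^{2/5}$. We apply it to all the flows with one large $\Lambda$, and keep the same names. Then $\mu=0$ and $\rho_c>0$ everywhere, for $V$ and for every $V_k$. Let $F$ and $F_k$ be the corresponding Bose-Einstein distributions.

Suppose that the theorem is false for this $T$. For fixed $k$, consider the solutions of order $n(\e)$ given by Proposition \ref{exist}, with the data of Lemma \ref{prepared} for $V_k$. They satisfy \eqref{data} relative to $V_k$. So we can choose $\e_k\le1/k$ such that the corresponding solution $f^k$ has two properties. First, its initial entropy relative to $V_k$, and the $L^1$ distance between its initial density and $\rho_k(0)$, are at most $1/k$. Second,
\begin{equation}\label{first}
\iint|v-u_k(T)|^2\,|f^k(T)-F_k(T)|\dd v\dd x\le1/k .
\end{equation}

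At $t=0$ we have $(u_k,p_k)\to(u,p)$ uniformly and $\rho_k\rightharpoonup\rho$. In the condensed phase, $h$ depends on the flow only through $u$ and $p$. The mass, energy and entropy of $f^k$ are bounded. Therefore the sequence $f^k$ also satisfies \eqref{data} relative to $V$. Our supposition then gives
\begin{equation}\label{second}
\iint|v-u(T)|^2\,|f^k(T)-F(T)|\dd v\dd x\to0 .
\end{equation}

By \eqref{first} and \eqref{second}, at time $T$,
\[
\iint\min\{|v-u_k|^2,|v-u|^2\}\,|F_k-F|\dd v\dd x\to0 .
\]
The $v$-integral is a continuous function of the two temperatures and the two velocities. It vanishes only when they coincide. By (iii) and averaging in $Y=kx_2$, we get $u^0(T,x_1,Y)=u_1(T,x_1)$ for all $x_1$ and $Y$. This contradicts (ii).

The last assertion of the theorem follows from \eqref{c2}.
\end{proof}

\section{Appendix}

We prove Lemma \ref{layers} by optimal truncation of a formal series. Put $\delta=1/k$, $x=x_1$ and $Y=kx_2$. In this appendix the velocity is written $(u,\delta w,0)$, and $q=p^{3/5}$. With $\mathrm D=\pa_t+u\pa_x+w\pa_Y$, system \eqref{Euler} becomes
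\begin{equation}\label{thin}
\begin{aligned}
&\pa_t\rho+\pa_x(\rho u)+\pa_Y(\rho w)=0,&&\rho\,\mathrm Du+\pa_xp=0,\\
&\pa_tq+\pa_x(qu)+\pa_Y(qw)=0,&&\delta^2\rho\,\mathrm Dw+\pa_Yp=0 .
\end{aligned}
\end{equation}

{\it Step 1: spaces of formal series.} Fix $\lambda,\kappa\ge1$. Consider formal series
\[
g=\sum_{i,j\ge0}\delta^{2j}\frac{t^i}{i!}\,g_{ij}(x,Y)
\]
with smooth periodic coefficients. For $l=2,3,4$, let $X_l$ be the Banach space defined by the norm
\[
\|g\|_l=\sup_{i,j,\alpha}\frac{(1+N)^l\,\|\pa_{x,Y}^\alpha g_{ij}\|_\infty}{N!\,\lambda^i\kappa^{2j}},\qquad N=i+|\alpha|+2j .
\]
In Steps 1 and 2, constants do not depend on $\lambda$ or $\kappa$.

In the Leibniz formula for a product, consider the terms whose first factor has order $N_1$. By Vandermonde's identity, their binomial coefficients add up to at most $\binom N{N_1}$. Since $l\ge2$, it follows that $\|g\tilde g\|_l\lesssim\|g\|_l\|\tilde g\|_l$.

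Let $\mathcal I=\int_0^t$. Directly from the definition,
\begin{gather*}
\|\nabla_{x,Y}g\|_{l-1}\lesssim\|g\|_l,\qquad \|\pa_tg\|_{l-1}\lesssim\lambda\|g\|_l\qquad(l=3,4),\\
\|\mathcal Ig\|_4\lesssim\lambda^{-1}\|g\|_3,\qquad \|\delta^2g\|_4\lesssim\kappa^{-2}\|g\|_2 .
\end{gather*}
The mean $[g]$ in $Y$ is bounded on each $X_l$. So is the operator $\pa_Y^{-1}$, which gives the primitive of mean zero of a function of mean zero.

{\it Step 2: a formal solution.} Let $\rho_0=1+a\cos2\pi Y$ and $q_0=1+a\cos2\pi x$. The unknowns are $\rho$, $u$ and $q=\bar q+\tilde q$, all even in $Y$, where $\bar q=[q]$. They range over the ball
\[
\|(\rho-\rho_0,\,u,\,\bar q-q_0)\|_4+\lambda\|\tilde q\|_4\le a .
\]
For small $a$, the powers of $\rho$ and $q$ that appear below are given by binomial series, and they are Lipschitz functions on this ball. Define
\[
w=-q^{-1}\pa_Y^{-1}\big(\pa_t\tilde q+\pa_x(qu)-[\pa_x(qu)]\big),
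\]
which is odd in $Y$. With respect to the norm of the ball, $w$ and $\pa_Yw$ are bounded and Lipschitz with values in $X_3$. The same holds for $\lambda^{-1}\mathrm Dw$ with values in $X_2$.

We solve
\begin{align*}
\rho&=\rho_0-\mathcal I\big(\pa_x(\rho u)+w\pa_Y\rho+\rho\,\pa_Yw\big),&
\bar q&=q_0-\mathcal I[\pa_x(qu)],\\
u&=-\mathcal I\big(u\pa_xu+w\pa_Yu+\tfrac53\rho^{-1}q^{2/3}\pa_xq\big),&
\tilde q&=-\tfrac35\delta^2\pa_Y^{-1}\big(\rho q^{-2/3}\mathrm Dw\big).
\end{align*}
In the last equation the argument of $\pa_Y^{-1}$ is odd, so it has mean zero.

The right sides define a map that preserves parity. Its distance from the centre of the ball and its Lipschitz constant are both at most $C(\lambda^{-1}+\lambda^2\kappa^{-2})$. We choose $\lambda$ large, and then $\kappa$ large. The map is then a contraction of the ball, and its fixed point solves \eqref{thin} as a formal series.

Let $U=(\rho,u,w,q^{1/3})$. Since $N!\le3^Ni!\,|\alpha|!\,(2j)!$, the series in $t$ converge for $|t|\le T_1=1/(6\lambda)$. Thus
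\[
U=\sum_j\delta^{2j}U_j,\qquad \|U_j\|_{C^6([0,T_1]\times\T^2)}\le C^{j+1}(2j)! .
\]
The term $U_0$ defines $(\rho^0,u^0,p^0)$. It satisfies (i), because $\tilde q$ has no term with $j=0$. Moreover
\[
\pa_tu^0|_{t=0}=-\frac{\pa_x(q_0^{5/3})}{\rho_0(Y)} .
\]
So (ii) and the positivity of $\rho^0$ and $p^0$ hold for small $T$.

{\it Step 3: exact solutions.} Truncate the series for $U$ at $j\le J=\lfloor c/\delta\rfloor$, where $c>0$ is small. The truncated sum is $U_0+O(\delta^2)$ in $C^6$.

Equations \eqref{thin} are polynomial of degree at most $5$ in $U$ and its first derivatives. Hence the residual is a polynomial in $\delta^2$ that contains only the powers $\delta^{2j}$ with $J<j\le5J+1$. Their coefficients are bounded in $C^4$ by $C^j(2j)!$. If $c$ is small, the residual is therefore $O(e^{-c/\delta})$ in $C^4$.

We now use the variables $(t,x_1,x_2)/\delta$, in which \eqref{Euler} keeps its form. The approximate solution has derivatives up to order four bounded uniformly in $\delta$, and its density and pressure are bounded below. Its residual is $O(\delta^{-2}e^{-c/\delta})$ in $H^3$.

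Let $V_k$ be the exact solution with the same initial value. System \eqref{Euler} is symmetrizable hyperbolic, and the Sobolev constants on a torus of side $1/\delta\ge1$ are uniform. We apply the standard $H^3$ energy estimate and continuation criterion \cite{Ma} to the difference of the two solutions. As long as this difference is small, its norm at the original time $t$ is at most
\[
C\delta^{-2}e^{-c/\delta}e^{Ct/\delta}.
\]
Take $T\le\min\{T_1,c/(2C)\}$. For large $k$, the solution $V_k$ then exists on $[0,T]$, and the difference tends to zero uniformly. Since $\delta w\to0$, this proves (iii). \qed

\end{document}
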